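\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title[Every Hilbert space operator is an $\ell^p$ operator]{Every Hilbert
space operator is an $\boldsymbol{\ell^p}$ operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $1<p<\infty$ and countably many bounded operators on a separable Hilbert
space, we construct an orthonormal basis in which all of their matrices are
bounded on $\ell^p$. This is best possible in two ways: the basis cannot be
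chosen independently of $p$, and there is a finitely generated $*$-algebra of
operators with no nonzero representation on any $L^1$-space. It follows that
there is no Weyl--von Neumann theorem for absolutely bounded matrices: some
operator has no such matrix in any orthonormal basis, even after an arbitrary
ampliation and compact perturbation.
\end{abstract}

\maketitle

%------------------------------------------------------------------------
\section{Introduction}
\label{sec-intro}
%------------------------------------------------------------------------

An operator on a Hilbert space has one matrix for each orthonormal basis, and
it is an old theme of operator theory to ask how good the best of these
matrices can be. For a single self-adjoint operator the Weyl--von Neumann
theorem gives a very strong answer, since after a compact perturbation the
matrix may be taken to be diagonal. For an arbitrary operator, or equivalently
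for a pair of self-adjoint operators, one has to ask for less. A natural thing
to ask is that the boundedness of the matrix should not depend too heavily on
cancellation among its entries.

The strictest form of this request is that the matrix be \emph{absolutely
bounded}, meaning that it stays bounded when each entry is replaced by its
modulus. Halmos asked which operators have such a matrix in every orthonormal
basis, and which have one in some orthonormal basis (see \cite{HS,MT}). In 1978
Sourour \cite{Sou} and Sunder \cite{Sun} showed that the first class consists
of the Hilbert--Schmidt perturbations of scalars. The second class has proved
much harder. M\"uller and Tomilov \cite{MT} remark that it does not contain
every operator, and they regard its description as out of reach.

Also in 1978, Johnson and Jones proved that every operator on $L^p$ becomes
bounded on $L^2$ after a change of density \cite{JJ}. In the other direction
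there are real obstructions to moving from Hilbert space to $\ell^p$.
Boedihardjo showed that for $1<p<\infty$ and $p\neq 2$ only residually
finite-dimensional $C^*$-algebras are isomorphic to subalgebras of $B(\ell^p)$
\cite{Bo1}, although every separable $C^*$-algebra embeds into $B(\ell^p)$
modulo the compact operators \cite{Bo2}.

More recently the same issues have arisen in coarse geometry. In 2018 Manuilov
considered the norm closure of the matrices with a bounded number of nonzero
entries in each row and column, and he asked whether every separable
$C^*$-algebra embeds into it \cite{Man}. In 2026 Nishikawa identified this
algebra with the closure of the matrices that are bounded on both $\ell^1$ and
$\ell^\infty$ \cite{Nis}. He embedded every separable quasidiagonal
$C^*$-algebra into it, and he embedded every separable $C^*$-algebra into the
strictly larger quasi-local algebra.

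The problems of Halmos and Manuilov thus concern the endpoints of a scale of
conditions, namely boundedness of the matrix on $\ell^p$ for
$1\leq p\leq\infty$. This raises two questions which, as far as we know, have
not been answered. For which $p$ does boundedness on $\ell^p$ restrict the
unitary equivalence class of a family of operators? And can the restriction at
the endpoint be removed by a compact perturbation, as in the theorem of Weyl
and von Neumann? In this paper we answer both. We do not obtain the description
that Halmos asked for, and we do not decide Manuilov's question itself.

In Section~\ref{sec-basis} we show that for $1<p<\infty$ there is no
restriction at all. Any countable family of operators has an orthonormal basis
in which every member is bounded on $\ell^p$ and on its dual. No perturbation
is needed and the Hilbert space is not enlarged. In particular, the analogue of
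Manuilov's question has a positive answer for every such $p$.

In Section~\ref{sec-L1} we turn to $p=1$. We adjoin one operator to a pair of
Cuntz isometries and prove that the resulting $*$-algebra cannot act on any
$L^1$-space. Because this obstruction is algebraic, it is present in every
nonzero representation, including those that kill the compact operators. This
gives a negative answer to the second question. In Section~\ref{sec-allp} we
show that the basis of Section~\ref{sec-basis} must depend on $p$, even for a
single operator.

Several of our tools are borrowed. The identification of $\ell^p$ with an
$\ell^p$-sum of Euclidean spaces and the decomposition method are due to
Pe\l czy\'nski \cite{Pel}, and Boedihardjo \cite{Bo2} used such sums to
transfer operators from $\ell^2$ to $\ell^p$. Ozawa \cite{Oza} placed matrix
algebras on well-spread subspaces, and Nishikawa \cite{Nis} combined this with
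block tridiagonal forms. What we add in Section~\ref{sec-basis} is a way to
make the identification with $\ell^p$ unitary. We also use the tails of Drinen
and Tomforde \cite{DT}, which distribute infinitely many edges at one vertex
along an infinite path. They appear in the tree of Section~\ref{sec-basis}, and
again when we store a sequence of operators in a single one.

%------------------------------------------------------------------------
\section{The adapted basis}
\label{sec-basis}
%------------------------------------------------------------------------

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space, and
$p'$ is the exponent conjugate to $p$.

\begin{defn}
Let $(e_i)$ be an orthonormal basis of $H$ and let $1\leq p\leq\infty$. For
$\xi\in H$ let $\|\xi\|_p\in[0,\infty]$ be the $\ell^p$-norm of the sequence
$(\langle\xi,e_i\rangle)_i$. An operator $T\in B(H)$ is
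\emph{$\ell^p$-bounded} in this basis if there is a constant $C$ with
$\|T\xi\|_p\leq C\|\xi\|_p$ for all finite linear combinations $\xi$ of the
$e_i$. We write $\|T\|_p$ for the least such $C$.
\end{defn}

By Fatou's lemma the same inequality then holds whenever $\|\xi\|_p<\infty$.
Hence the $\ell^p$-bounded operators form an algebra on which $\|\cdot\|_p$ is
submultiplicative. By duality, $T$ is $\ell^p$-bounded if and only if $T^*$ is
$\ell^{p'}$-bounded.

Our plan is to cut $H$ into finite-dimensional pieces, indexed by a tree of
bounded degree, in such a way that each given operator only connects nearby
pieces. It will be important that the tree has infinitely many leaves, and we
make room for them by attaching one branch at a time along a tail.

\begin{defn}
\label{defn-tree}
Let $\Gamma$ be the set of pairs of integers $(j,n)$ with $0\leq n\leq j$. The
\emph{level} of $\nu=(j,n)$ is $\lev(\nu):=n$. For $i\geq 0$ the \emph{$i$th
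ancestor} of $\nu$ is
$$
\nu^{(i)}:=(\max\{j,n+i\},\,n+i).
$$
We call $\nu$ a \emph{child} of $\nu^{(1)}$ and a \emph{descendant} of each
$\nu^{(i)}$. Joining every node to its children makes $\Gamma$ a tree.
\end{defn}

The first few nodes are shown below, with an arrow from each $\nu$ to
$\nu^{(1)}$.
$$
\xymatrix@R=1.2pc{
(0,0) \ar[r] & (1,1) \ar[r] & (2,2) \ar[r] & (3,3) \ar[r] & \cdots\\
& (1,0) \ar[u] & (2,1) \ar[u] & (3,2) \ar[u] &\\
& & (2,0) \ar[u] & (3,1) \ar[u] &\\
& & & (3,0) \ar[u] &
}
$$
For $j\geq1$ the node $(j,j)$ has the two children $(j-1,j-1)$ and $(j,j-1)$,
and every other node has at most one child.

Two lemmas are needed for Theorem~\ref{thm-basis}. Lemma~\ref{lem-tree}
produces the pieces, and Lemma~\ref{lem-flat} places each piece in a coordinate
space whose size is only polynomial in the dimension of the piece.

\begin{lem}
\label{lem-tree}
Let $T_1,T_2,\ldots\in B(H)$ be self-adjoint. There is an orthogonal
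decomposition $H=\bigoplus_{\nu\in\Gamma}H_\nu$, with projections $P_\nu$, such
that
\begin{itemize}
\item[(a)] $\dim H_\nu\leq 4^{\lev(\nu)+1}$ for every $\nu$;
\item[(b)] $\dim H_{(j,0)}=1$ for every $j\geq1$;
\item[(c)] $P_\mu T_iP_\nu=0$ whenever the distance from $\mu$ to $\nu$ in
$\Gamma$ exceeds $3i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W_n$ be the span of the identity and the products $T_{i_1}\cdots T_{i_k}$
with $i_1+\cdots+i_k\leq n$. Then $\dim W_n\leq 2^n$, $W_n^*=W_n$, and
$W_mW_n\subseteq W_{m+n}$. For $F\subseteq H$ let $W_nF$ denote the span of the
vectors $w\xi$ with $w\in W_n$ and $\xi\in F$.

Fix a dense sequence $h_0,h_1,\ldots$ in $H$. Choose unit vectors
$v_1,v_2,\ldots$ inductively so that $v_j$ is orthogonal to the
finite-dimensional space $W_{2j}\{h_0,\ldots,h_{j-1},v_1,\ldots,v_{j-1}\}$, and
define
$$
E_{(j,n)}:=W_n\{v_j\}\quad(n<j),\qquad
E_{(j,j)}:=W_j\{h_0,\ldots,h_j,v_1,\ldots,v_j\}.
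$$
Directly from the definitions we have
\begin{equation}
\label{eq-up}
E_\nu\subseteq E_{\nu^{(1)}}\qquad\text{and}\qquad
T_iE_\nu\subseteq E_{\nu^{(i)}}.
\end{equation}
By the choice of $v_j$, the spaces belonging to the two children of $(j,j)$ are
orthogonal. Let $H_\nu$ be the orthogonal complement in $E_\nu$ of the spaces
belonging to the children of $\nu$. By induction on the level, $E_\nu$ is the
orthogonal sum of the $H_\mu$ over the descendants $\mu$ of $\nu$. Any two
nodes have a common ancestor and $h_j\in E_{(j,j)}$, so the $H_\nu$ form an
orthogonal decomposition of $H$.

If $\lev(\nu)=n$, then $\dim E_\nu\leq 2^n(2n+1)\leq4^{n+1}$, which gives (a).
For $j\geq1$ we have $H_{(j,0)}=\C v_j$, which gives (b). Finally, suppose that
$P_\mu T_iP_\nu\neq0$. By (\ref{eq-up}), $\mu$ is a descendant of $\nu^{(i)}$.
Taking adjoints shows that $\nu$ is a descendant of $\mu^{(i)}$, and so
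$\lev(\mu)\geq\lev(\nu)-i$. Thus $\mu$ is within distance $2i$ of $\nu^{(i)}$,
and (c) follows.
\end{proof}

For the rest of this section fix $1<p<2$ and an integer $k$ with $2k\geq p'$.
The next lemma is well known (compare \cite{BDGJN}), and we include the usual
proof by limited independence.

\begin{lem}
\label{lem-flat}
Let $m\geq1$, let $E$ be a Hilbert space of dimension at most $2^m$, and set
$N:=2^{2km}$ and $\omega:=N^{1/p-1/2}$. There is an isometry $J:E\to\C^N$ such
that
$$
\|J\xi\|_p\leq\omega\|\xi\|\qquad\text{and}\qquad
\omega\|J^*\eta\|\leq\sqrt{2k}\,\|\eta\|_p
$$
for all $\xi\in E$ and $\eta\in\C^N$.
\end{lem}

\begin{proof}
Let $F$ be the field with $2^m$ elements and let $\chi:F\to\{\pm1\}$ be a
nontrivial additive character. Let $\Omega$ be the set of the $N$ polynomials
over $F$ of degree less than $2k$, with the uniform probability measure. For
$a\in F$ and $f\in\Omega$ put $\varepsilon_a(f):=\chi(f(a))$. By Lagrange
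interpolation, any $2k$ or fewer of the $\varepsilon_a$ are independent
symmetric signs. Regard $E$ as a subspace of $\ell^2(F)$ and define
$$
J\xi:=N^{-1/2}\sum_{a\in F}\xi_a\varepsilon_a\in\ell^2(\Omega).
$$
This is an isometry, and the first estimate is H\"older's inequality. The
$2k$th absolute moment of $\sum\xi_a\varepsilon_a$ is the same as for fully
independent signs, so by Khintchine's inequality it is at most
$(2k)^k\|\xi\|^{2k}$. Since $p'\leq2k$, we get
$$
\|J\xi\|_{p'}\leq N^{1/p'-1/2}\sqrt{2k}\,\|\xi\|
=\omega^{-1}\sqrt{2k}\,\|\xi\|.
$$
The second estimate follows by duality.
\end{proof}

\begin{thm}
\label{thm-basis}
Let $1<p<2$ and let $\mathcal S$ be a countable subset of $B(H)$. Then $H$ has
an orthonormal basis in which every member of $\mathcal S$ is $\ell^q$-bounded
for all $q\in[p,p']$.
\end{thm}

\begin{proof}
Passing to real and imaginary parts, we may assume that $\mathcal S$ consists
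of self-adjoint operators $T_1,T_2,\ldots$. By duality and the Riesz--Thorin
theorem it is then enough to treat $q=p$.

By a \emph{gauged space} we mean a Hilbert space with a function $|\cdot|$ into
$[0,\infty]$. We write $X\cong Y$ if there are a unitary $U:X\to Y$ and a
constant $C$ with $C^{-1}|\xi|\leq|U\xi|\leq C|\xi|$ for all $\xi$. A finite or
countable Hilbert direct sum of gauged spaces is given the gauge
$(\sum_i|\xi_i|^p)^{1/p}$, and $X^{(\infty)}$ denotes the sum of countably many
copies of $X$. The relation $\cong$ is preserved by finite sums and by
$X\mapsto X^{(\infty)}$. Let $L$ be $\ell^2$ with the gauge $\|\cdot\|_p$, so
that $L\cong L\oplus L\cong L^{(\infty)}$.

Take the decomposition of Lemma~\ref{lem-tree}, set $\lambda:=2^{4k(1/p-1/2)}$,
and let $Z$ be $H$ with the gauge
$$
|\xi|_Z:=\Big(\sum_{\nu\in\Gamma}
\big(\lambda^{\lev(\nu)+1}\|P_\nu\xi\|\big)^p\Big)^{1/p}.
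$$
By Lemma~\ref{lem-tree}(c), $\|P_\mu T_i\xi\|$ is at most $\|T_i\|$ times the
sum of the $\|P_\nu\xi\|$ over the ball of radius $3i$ about $\mu$. These balls
have uniformly bounded cardinality, and the levels in such a ball differ from
$\lev(\mu)$ by at most $3i$. Hence $|T_i\xi|_Z\leq C_i|\xi|_Z$ for some
constant $C_i$. It therefore suffices to prove that $Z\cong L$, for then the
unitary carries the standard basis of $\ell^2$ to the basis that we want.

By Lemma~\ref{lem-tree}(b), the pieces $H_{(j,0)}$ with $j\geq1$ span a copy of
$L$. Thus $Z\cong L\oplus Z'$ for some $Z'$, and
\begin{equation}
\label{eq-absorb}
Z\cong L\oplus L\oplus Z'\cong L\oplus Z.
\end{equation}

Next apply Lemma~\ref{lem-flat} to each $H_\nu$ with $m=2\lev(\nu)+2$, so that
$\omega=\lambda^{\lev(\nu)+1}$. The direct sum of the resulting isometries is
an isometry $J:H\to\ell^2$ with
$$
\|J\xi\|_p\leq|\xi|_Z\qquad\text{and}\qquad
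|J^*\eta|_Z\leq\sqrt{2k}\,\|\eta\|_p.
$$
Let $Y$ be $(JH)^\perp$ with the gauge $\|\cdot\|_p$. The unitary
$\eta\mapsto(J^*\eta,\eta-JJ^*\eta)$ has inverse $(\xi,\zeta)\mapsto
J\xi+\zeta$, and the two estimates show that it implements $L\cong Z\oplus Y$.
Consequently
$$
L\cong L^{(\infty)}\cong(Z\oplus Y)^{(\infty)}
\cong(Z\oplus Y)^{(\infty)}\oplus Z\cong L\oplus Z.
$$
Comparing this with (\ref{eq-absorb}) gives $Z\cong L$.
\end{proof}

For $1\leq p<2$ let $\mathbb B_p$ be the norm closure in $B(\ell^2)$ of the
matrices that are bounded on both $\ell^p$ and $\ell^{p'}$. By
\cite[Theorem~B]{Nis}, Manuilov's question asks whether the following holds for
$p=1$.

\begin{cor}
\label{cor-embed}
If $1<p<2$, then every separable $C^*$-algebra embeds into $\mathbb B_p$. In
fact, each of its representations on $H$ is unitarily equivalent to one with
range in $\mathbb B_p$.
\end{cor}

\begin{proof}
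Apply Theorem~\ref{thm-basis} to a countable dense subset of the range.
\end{proof}

%------------------------------------------------------------------------
\section{Representations on $L^1$}
\label{sec-L1}
%------------------------------------------------------------------------

Fix isometries $s_1,s_2\in B(H)$ with $s_1s_1^*+s_2s_2^*=1$. For a word
$w=w_1\cdots w_k$ in the letters $1$ and $2$ we write $|w|=k$ and
$s_w:=s_{w_1}\cdots s_{w_k}$, and we index the coordinates of $\C^{2^k}$ by the
words of length $k$. For $x\in B(H)$ let $\A(x)$ be the $*$-algebra generated
by $s_1$, $s_2$, and $x$. No closure is taken.

The isometries
$$
t_j:=s_2^{j-1}s_1\qquad(j\geq1)
$$
have orthogonal ranges. They generate the familiar copy of
$\mathcal O_\infty$ in $\mathcal O_2$, and they play the role of the paths along
a tail in \cite{DT}. If $(x_j)$ is a bounded sequence in $B(H)$, then
$x:=\sum_jt_jx_jt_j^*$ converges strongly and $x_j=t_j^*xt_j$. So $x_j$ is a
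product of only $2j+1$ generators of $\A(x)$, however complicated it may be.

The first lemma below lets us replace the generators of $\A(x)$ by a single
operator, and the second supplies the sequence that we shall store.

\begin{lem}
\label{lem-single}
For every $x\in B(H)$ there is an operator $T(x)\in B(H^4)$ that generates
$M_4(\A(x))$ as a $*$-algebra.
\end{lem}

\begin{proof}
Put $T(x):=D+iB$, where $D=\operatorname{diag}(1,2,3,4)$ and
$$
B=\begin{pmatrix}
0&1&s_1&s_2\\ 1&0&1&x\\ s_1^*&1&0&1\\ s_2^*&x^*&1&0
\end{pmatrix}.
$$
The diagonal matrix units $e_{jj}$ are polynomials in $D$ without constant
term. The elements $e_{jj}Be_{ll}$ then yield the remaining matrix units as
well as $s_1$, $s_2$, and $x$.
\end{proof}

For $v\in\C^n\otimes\C^n$ let $\|v\|_\pi$ be the projective norm, that is, the
infimum of $\sum_i\|a_i\|\|b_i\|$ over all expressions
$v=\sum_ia_i\otimes b_i$. The following is a form of the Kashin decomposition
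of the trace class (compare \cite{ST}).

\begin{lem}
\label{lem-entangle}
For every $n\geq2$ there is a unitary $U$ on $\C^n\otimes\C^n$ such that
$$
\|v\|^2\leq14\,n^{-1/2}\,\|v\|_\pi\|Uv\|_\pi
\qquad\text{for all }v\in\C^n\otimes\C^n.
$$
\end{lem}

\begin{proof}
Let $U$ be Haar distributed. For fixed unit vectors $\xi,\eta$ and $0<t<1$,
$$
\PP(|\langle U\xi,\eta\rangle|>t)=(1-t^2)^{n^2-1}\leq e^{-t^2n^2/2}.
$$
The unit sphere of $\C^n$ has a $\frac18$-net with at most $17^{2n}$ points,
and $17^8<e^{49/2}$. So there is a $U$ with
$|\langle U(a\otimes b),c\otimes d\rangle|\leq7n^{-1/2}$ for all $a,b,c,d$ in
the net. If $\sigma$ is the supremum of this quantity over all unit vectors,
then $\sigma\leq7n^{-1/2}+\frac48\sigma$, and hence $\sigma\leq14n^{-1/2}$.
Therefore $|\langle Uv,v'\rangle|\leq14n^{-1/2}\|v\|_\pi\|v'\|_\pi$ for all
$v,v'$, and we take $v'=Uv$.
\end{proof}

\begin{defn}
\label{defn-y}
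For $j\geq1$ put $k=2^j$, and let $U_j$ be a unitary as in
Lemma~\ref{lem-entangle} with $n=2^k$. We identify $\C^{2^k}\otimes\C^{2^k}$
with $\C^{2^{2k}}$ by concatenating words, and we define
$$
y_j:=\sum_{|v|=|w|=2k}(U_j)_{vw}\,s_vs_w^*,\qquad
y:=\sum_{j\geq1}t_jy_jt_j^*.
$$
\end{defn}

Each $y_j$ is unitary, and for $|v|=2k$ we have
\begin{equation}
\label{eq-intertwine}
s_v^*y_j=\sum_{|w|=2k}(U_j)_{vw}\,s_w^*.
\end{equation}

\begin{thm}
\label{thm-L1}
For every measure $\mu$, the only algebra homomorphism from $\A(y)$ into
$B(L^1(\mu))$ is zero.
\end{thm}

\begin{proof}
Let $\theta$ be such a homomorphism, and let $M\geq1$ bound the norms of the
images of $s_1,s_2,s_1^*,s_2^*$, and $y$. Give $\C^{2^k}$ the Euclidean norm,
define
$$
V_k:L^1(\mu)\to L^1(\mu;\C^{2^k}),\qquad
V_kf:=\big(\theta(s_w^*)f\big)_{|w|=k},
$$
and let $N_k:=\|V_k\|$. We shall show that $N_k$ decays faster than any
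exponential along the powers of $2$.

Since $s_{vw}^*=s_w^*s_v^*$, the function $V_{2k}f$ is obtained by applying
$V_k$ to each coordinate of $V_kf$; that is,
$V_{2k}f=(\operatorname{id}\otimes V_k)V_kf$. Let $g=\sum_ia_i1_{A_i}$, where
$a_i\in\C^{2^k}$ and the $A_i$ are finitely many disjoint sets of finite
measure. Then $(\operatorname{id}\otimes V_k)g=\sum_ia_i\otimes V_k1_{A_i}$,
and so
$$
\int\|(\operatorname{id}\otimes V_k)g\|_\pi\,d\mu
\leq\sum_i\|a_i\|\,N_k\,\mu(A_i)=N_k\int\|g\|\,d\mu.
$$
By density the resulting inequality holds for every $g\in L^1(\mu;\C^{2^k})$.
Taking $g=V_kf$ gives
\begin{equation}
\label{eq-proj}
\int\|V_{2k}f\|_\pi\,d\mu\leq N_k^2\|f\|_1
\qquad\text{for all }f\in L^1(\mu).
\end{equation}

Now let $k=2^j$. By (\ref{eq-intertwine}) we have
$U_jV_{2k}f=V_{2k}\theta(y_j)f$ almost everywhere. Also
$\|\theta(y_j)\|\leq M^{2j+1}$, because $y_j=t_j^*yt_j$. Applying
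(\ref{eq-proj}) to $\theta(y_j)f$, we obtain
\begin{equation}
\label{eq-proj2}
\int\|U_jV_{2k}f\|_\pi\,d\mu\leq M^{2j+1}N_k^2\|f\|_1.
\end{equation}
We use Lemma~\ref{lem-entangle} pointwise, then the Cauchy--Schwarz inequality,
and then (\ref{eq-proj}) and (\ref{eq-proj2}):
\begin{align*}
\int\|V_{2k}f\|\,d\mu
&\leq4\cdot2^{-k/4}\int\|V_{2k}f\|_\pi^{1/2}\,\|U_jV_{2k}f\|_\pi^{1/2}\,d\mu\\
&\leq4M^{j+1}2^{-k/4}N_k^2\,\|f\|_1.
\end{align*}
Thus $N_{2k}\leq4M^{j+1}2^{-k/4}N_k^2$. In terms of $\rho_j:=(N_{2^j})^{2^{-j}}$
this reads
$$
\rho_{j+1}\leq(4M^{j+1})^{2^{-j-1}}\,2^{-1/8}\,\rho_j.
$$
The first factor on the right tends to $1$, and therefore $\rho_j\to0$.

Finally, $1=\sum_{|w|=k}s_ws_w^*$, so for $k=2^j$ we have
$$
\|\theta(1)f\|_1\leq M^k\sum_{|w|=k}\|\theta(s_w^*)f\|_1
\leq M^k2^{k/2}N_k\|f\|_1=(\sqrt2\,M\rho_j)^k\|f\|_1.
$$
Letting $j\to\infty$ shows that $\theta(1)=0$, and hence $\theta=0$.
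\end{proof}

The algebra $M_4(\A(y))$ contains a copy of $\A(y)$ with the same unit, so it
has no nonzero representation on $L^1(\mu)$ either. Together with
Theorem~\ref{thm-basis}, this answers the first question of the introduction.

\begin{cor}
\label{cor-dichotomy}
For $1\leq p\leq\infty$ the following are equivalent:
\begin{itemize}
\item[(1)] $1<p<\infty$;
\item[(2)] every countable subset of $B(H)$ consists of $\ell^p$-bounded
operators in some orthonormal basis;
\item[(3)] any two self-adjoint operators on $H$ are both $\ell^p$-bounded in
some orthonormal basis.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{thm-basis} shows that (1) implies (2), and (2) clearly implies
(3). Suppose that (3) holds with $p=1$ or $p=\infty$; for self-adjoint
operators these two cases are the same. Identify $H^4$ with $H$ and apply (3)
to the real and imaginary parts of $T(y)$. Then $M_4(\A(y))$ acts faithfully on
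$\ell^1$, which is impossible.
\end{proof}

An operator $R$ on $L^2(\mu)$ is \emph{regular} if there is a bounded
positivity preserving operator $R_+$ with $|Rf|\leq R_+|f|$ for all $f$. An
absolutely bounded matrix defines a regular operator on $\ell^2$. The next
proof is the standard change of density (see \cite{JJ,Wei}).

\begin{cor}
\label{cor-regular}
Let $T=T(y)$, and let $\pi$ be a nonzero representation of $C^*(T)$ on a space
$L^2(\mu)$. Then $\pi(T)$ is not regular.
\end{cor}

\begin{proof}
Suppose that $R:=\pi(T)$ is dominated by $R_+$. Then $R^*$ is dominated by
$R_+^*$, so both are dominated by the self-adjoint operator $S:=R_++R_+^*$.
Choose $f_0$ with $Rf_0\neq0$, and put
$$
h:=\sum_{n\geq0}(2\|S\|)^{-n}S^n|Rf_0|\in L^2(\mu).
$$
Then $h\geq|Rf_0|$ and $Sh\leq2\|S\|h$. For $X\in\{R,R^*\}$ and
$f\in L^2(\mu)$ it follows that
$$
\int|Xf|\,h\,d\mu\leq\langle S|f|,h\rangle=\langle|f|,Sh\rangle
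\leq2\|S\|\int|f|\,h\,d\mu.
$$
The natural map $L^2(\mu)\to L^1(h\,d\mu)$ has dense range, so $\pi$ induces a
representation of $M_4(\A(y))$ on $L^1(h\,d\mu)$. It is nonzero because
$\int|Rf_0|\,h\,d\mu>0$. This contradicts Theorem~\ref{thm-L1}.
\end{proof}

We can now answer the second question. In the following statement $\pi(T)$ may
for instance be $T$, $T\oplus0$, or $T\oplus T\oplus\cdots$.

\begin{cor}
\label{cor-wvn}
Let $T=T(y)$, let $\pi$ be a nonzero representation of $C^*(T)$ on $H$, and let
$K$ be compact. Then $\pi(T)+K$ does not have an absolutely bounded matrix in
any orthonormal basis.
\end{cor}

\begin{proof}
Suppose that it does, and use the basis to identify $H$ with $\ell^2$. Fix a
free ultrafilter on $\mathbb N$. Let $H_0$ be the closed subspace of the
ultrapower of $\ell^2$ given by the bounded sequences that tend weakly to $0$
along the ultrafilter. For bounded sequences in $\ell^2$ weak convergence is
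coordinatewise convergence, so $H_0$ is closed under complex conjugation and
under taking moduli. Thus $H_0$ is a Banach lattice in which disjoint elements
are orthogonal, and any such lattice is lattice isometric to a space $L^2(\mu)$
\cite[Theorem~1.b.2]{LT}.

Each $X\in B(\ell^2)$ acts termwise on $H_0$. This defines a $*$-representation
$X\mapsto X_0$ that kills the compact operators and takes regular operators to
regular operators. Hence $\pi(T)_0=(\pi(T)+K)_0$ is regular. Since $C^*(T)$
contains two isometries with orthogonal ranges, $\pi(1)$ has infinite rank, and
so $\pi(1)_0\neq0$. This contradicts Corollary~\ref{cor-regular}.
\end{proof}

%------------------------------------------------------------------------
\section{Dependence on the exponent}
\label{sec-allp}
%------------------------------------------------------------------------

Theorems~\ref{thm-basis} and~\ref{thm-L1} leave open the possibility that one
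basis serves for all $1<p<\infty$. To rule this out we need finite families of
unitaries whose matrices are spread out no matter how the underlying space is
placed in $\ell^2$. We first find them for finitely many coordinates by a net
argument, and then pass to $\ell^2$ by sampling.

Call a $d\times d$ matrix $A$ \emph{admissible} if its columns are unit vectors
and $\|A\|^2\leq10\log d$.

\begin{lem}
\label{lem-random}
For all sufficiently large $n$, with $d=2^n$ and $r=n^4$, there are unitaries
$u_1,\ldots,u_r$ on $\C^d$ such that
$$
F_{A,B}:=\frac1r\sum_{s=1}^r\sum_{i,j=1}^d|(A^*u_sB)_{ij}|\geq\frac14d^{3/2}
$$
for all admissible $A$ and $B$.
\end{lem}

\begin{proof}
Let the $u_s$ be independent and Haar distributed, and fix $A$ and $B$. The
modulus $X$ of an entry of $A^*u_sB$ satisfies $\E X^2=1/d$ and
$\E X^4\leq2/d^2$. By H\"older's inequality $\E X\geq(2d)^{-1/2}$, so
$\E F_{A,B}\geq d^{3/2}/\sqrt2$.

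The sum of the moduli of the entries of a $d\times d$ matrix is at most $d$
times its Hilbert--Schmidt norm. Hence $F_{A,B}$ is Lipschitz on $U(d)^r$, for
the $\ell^2$-sum of the Hilbert--Schmidt metrics, with constant
$L=10d(\log d)/\sqrt r$. By \cite[Theorem~5.17]{Mec}, an $L$-Lipschitz function
on $U(d)^r$ falls more than $t$ below its mean with probability at most
$\exp(-(d-2)t^2/24L^2)$. Taking $t=d^{3/2}/5$, we find an absolute constant
$c>0$ with
$$
\PP\big(F_{A,B}<\tfrac12d^{3/2}\big)\leq\exp(-cd^2n^2).
$$

The admissible matrices lie in a Hilbert--Schmidt ball of radius $\sqrt d$ in
real dimension $2d^2$. They therefore contain a $d^{-1}$-net of size at most
$(3d^{3/2})^{2d^2}=\exp(O(d^2n))$. For large $n$ we may thus choose the $u_s$
so that $F_{A,B}\geq\frac12d^{3/2}$ for all $A,B$ in the net. Replacing
arbitrary admissible matrices by nearest points of the net changes $F_{A,B}$ by
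at most $2\sqrt{10\log d}$, and the lemma follows.
\end{proof}

\begin{lem}
\label{lem-spread}
Let $n$ be sufficiently large, and let $d$ and $u_1,\ldots,u_r$ be as in
Lemma~\ref{lem-random}. Let $(e_x)$ be an orthonormal basis of a separable
Hilbert space, let $J$ be an isometry of $\C^d$ into that space, and put
$\gamma_x:=\|J^*e_x\|^2$. Then for some $s$,
$$
\sum_{x,x'}|\langle Ju_sJ^*e_{x'},e_x\rangle|\sqrt{\gamma_x\gamma_{x'}}
\geq\frac18d^{3/2}.
$$
\end{lem}

\begin{proof}
Note that $\sum_x\gamma_x=d$. Let $a$ be the random unit vector that equals
$\gamma_x^{-1/2}J^*e_x$ with probability $\gamma_x/d$, so that
$\E\,aa^*=d^{-1}I$. Let $A$ and $B$ be $d\times d$ matrices whose $2d$ columns
are independent copies of $a$.

The matrix Chernoff inequality \cite[Theorem~1.1]{Tro} says that if a sum of
independent positive $d\times d$ contractions has mean $I$, then its norm
exceeds $t\geq e$ with probability at most $d(e/t)^t$. Applying this to $AA^*$
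and $BB^*$ with $t=10\log d$, we see that $A$ and $B$ are both admissible with
probability at least $\frac12$. Hence $\E F_{A,B}\geq\frac18d^{3/2}$. On the
other hand, $\E F_{A,B}$ is exactly the average over $s$ of the sums in the
statement.
\end{proof}

\begin{thm}
\label{thm-allp}
There is an operator on a separable Hilbert space for which there is no
orthonormal basis in which it is $\ell^p$-bounded for all $1<p<\infty$.
\end{thm}

\begin{proof}
Fix a unit vector $\xi\in H$, and let $J_n:\C^{2^n}\to H$ be the isometry that
sends the basis vector indexed by $w$ to $s_w\xi$. Let $z_1$ be the projection
onto $\C\xi$. Let $z_2,z_3,\ldots$ list the operators $J_nu_sJ_n^*$ in order of
increasing $n$, where $n$ is large and $u_1,\ldots,u_{n^4}$ are the unitaries
given by Lemma~\ref{lem-random} for that $n$. The operators belonging to $n$
then have indices $j\leq n^5+1$.

We store this sequence using shorter words than in Section~\ref{sec-L1}. If $j$
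has $m$ binary digits, let $w(j)$ be the corresponding word of length $m$ in
the letters $1$ and $2$, and put $\tilde t_j:=t_ms_{w(j)}$. These isometries
have orthogonal ranges. Define $z:=\sum_j\tilde t_jz_j\tilde t_j^{\,*}$. Then
$z_j=\tilde t_j^{\,*}z\tilde t_j$ is a product of at most $4\log_2j+5$
generators of $\A(z)$.

Suppose that $T(z)$ is $\ell^p$-bounded for all $1<p<\infty$ in an orthonormal
basis $(e_x)$ of $H^4$. By duality so is $T(z)^*$, and hence so is every
element of $M_4(\A(z))$. We identify $H$ with the first summand of $H^4$, and
$\A(z)$ with the corresponding corner.

Let $d=2^n$ and
$\gamma_x=\|J_n^*e_x\|^2=\sum_{|w|=n}|\langle s_w\xi,e_x\rangle|^2$. Since
$z_1$ is $\ell^{4/3}$-bounded, we have $\|\xi\|_{4/3}<\infty$. Since $s_1$ and
$s_2$ are $\ell^{4/3}$-bounded, there is a constant $C\geq1$, independent of
$n$, such that
$$
\sum_x\gamma_x^{2/3}\leq\sum_{|w|=n}\|s_w\xi\|_{4/3}^{4/3}\leq d^{\,C}.
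$$
Put $\beta:=1/(4+12C)$, and choose $p$ with $1/p'=\beta$. H\"older's inequality
gives
\begin{equation}
\label{eq-gamma}
\sum_x\gamma_x^{1-\beta}\leq\Big(\sum_x\gamma_x\Big)^{1-3\beta}
\Big(\sum_x\gamma_x^{2/3}\Big)^{3\beta}\leq d^{\,1+3C\beta}.
\end{equation}

Let $R=J_nu_sJ_n^*$ with $s$ as in Lemma~\ref{lem-spread}, write
$R_{xx'}=\langle Re_{x'},e_x\rangle$, and set
$\Lambda_n:=\max\{\|R\|_p,\|R^*\|_p\}$. Every row and column of $R$ has
$\ell^p$-norm at most $\Lambda_n$. So H\"older's inequality gives
$\sum_x|R_{xx'}|\gamma_x^\beta\leq\Lambda_nd^{\,\beta}$ for each $x'$, and
similarly for rows. Using Lemma~\ref{lem-spread}, the arithmetic-geometric mean
inequality, and (\ref{eq-gamma}), we obtain
$$
\frac18d^{3/2}\leq\frac12\sum_{x,x'}|R_{xx'}|
\big(\gamma_x^\beta\gamma_{x'}^{1-\beta}+\gamma_x^{1-\beta}\gamma_{x'}^\beta\big)
\leq\Lambda_nd^{\,1+\beta+3C\beta}=\Lambda_nd^{5/4}.
$$
Thus $\Lambda_n\geq2^{n/4}/8$. But $R$ and $R^*$ are products of $O(\log n)$
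generators of $\A(z)$, and $p$ does not depend on $n$. Hence $\Lambda_n$ is
bounded by a polynomial in $n$, which is a contradiction.
\end{proof}

%------------------------------------------------------------------------
\section{Concluding Remarks}
\label{sec-conc}
%------------------------------------------------------------------------

The two negative results are of different kinds. Theorem~\ref{thm-L1} is a
statement about an abstract algebra, and it applies to every measure. Since
homomorphisms were not assumed to be unital, it also applies to every Banach
space isomorphic to a complemented subspace of an $L^1$-space. The proof of
Theorem~\ref{thm-allp}, in contrast, uses both the finite-rank operators in
$\A(z)$ and the fact that the measure is counting measure. Some hypothesis of
this sort is necessary. If $H$ is identified with the closed span of a sequence
of independent Gaussian variables in $L^2[0,1]$, then for every $T\in B(H)$ the
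operator $T\oplus0$ is bounded on $L^p[0,1]$ for all $1<p<\infty$.

It remains to say where this leaves Manuilov's question.
Corollary~\ref{cor-embed} gives embeddings into $\mathbb B_p$ for $p>1$ under
which any prescribed countable set of elements is actually bounded on $\ell^p$
and $\ell^{p'}$. Corollary~\ref{cor-wvn} shows that an embedding with this
property need not exist for $p=1$, even modulo the compact operators. However,
an element of $\mathbb B_1$ is only a norm limit of matrices that are bounded
on $\ell^1$ and $\ell^\infty$. The proof of Theorem~\ref{thm-L1} uses the
identity (\ref{eq-intertwine}) exactly, and an error that is small on $\ell^2$
need not be small on $\ell^1$. We do not know whether $C^*(s_1,s_2,y)$ embeds
into $\mathbb B_1$, and it seems to us a natural test case.

%------------------------------------------------------------------------
\end{document}
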